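\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title{Real algebraic links with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the isotopy types of links in the real projective 3-space
that are formed by algebraic curves with good reduction at every prime.
These are exactly the links with at most five components. In particular, all knots occur.
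\end{abstract}
\maketitle

This paper is concerned with an arithmetic form of the realization problem for links
in $\rp^3$. We ask which links are formed by the real points of a space curve that is
defined over $\Q$ and remains smooth modulo every prime.
The algebraic realization of smooth manifolds goes back to Nash \cite{Nash} and
Tognoli \cite{Tog}, and its version over $\Q$ is due to Ghiloni and Savi \cite{GS}.
Shastri \cite{Sh} represented all classical knots by polynomial embeddings of the line,
and knots over general fields have lately been studied by Agostini and Kummer \cite{AK}
and by Wendt and Wittich \cite{WW}.
By Weierstrass approximation, every link in $\rp^3$ is realized by a smooth curve over $\Q$,
but approximation gives no control over the primes of bad reduction.
Indeed, the maps $\p^1\to\p^3$ of degree $d\ge3$ that fail to be embeddings form a hypersurface,
so good reduction amounts to a Diophantine equation: a discriminant has to be $\pm1$.
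To our knowledge the problem has been open even for knots.
We solve it in Theorem~\ref{main}: a link is realizable if and only if it has at most five components.

As in \cite{Sh}, we build a plane projection first and then choose the last coordinate so that it
separates the branches. As in \cite{MS}, we reach all isotopy types by inserting pure braids.
Over $\Z$ a crossing cannot in general be changed by itself, since its node collides with
other nodes modulo some primes. The main point of the proof is to make the nodes that we need
disjoint from all the others in every characteristic. For this we use an elementary construction of
disjoint divisors on the arithmetic line, in the spirit of Rumely's theorem \cite{Ru}.

\section{Curves with good reduction}
We write $\p^n$ and $\A^n$ for the projective and affine spaces over $\Z$,
and $\R X$ for the set of real points of a scheme $X$.
Subschemes are called disjoint if they have no common points in any characteristic.

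\begin{defn}
A {\em curve with good reduction} is a closed subscheme $K\subset\p^3$ that is smooth
of pure relative dimension one over $\Z$. It is not required to be connected.
\end{defn}

\begin{thm}[Abrashkin \cite{Ab}, Fontaine \cite{Fo}]\label{AF}
There are no abelian schemes of positive relative dimension over $\Z$.
\end{thm}

\begin{prop}\label{five}
If $K$ has good reduction then $\R K$ has at most five components.
\end{prop}
\begin{proof}
Let $K'$ be a connected component of $K$. By Minkowski's theorem $\operatorname{Spec}\Z$ has no
non-trivial connected finite \'etale coverings, so the fibers of $K'$ are geometrically connected.
Theorem~\ref{AF}, applied to the Jacobian, shows that they have genus $0$.
Thus $\R K'$ has at most one component, while $K'$ has three points over $\F_2$.
The space $\p^3$ has $15$ such points.
\end{proof}

\begin{rmk}
For curves in $\A^3$ good reduction is easy to achieve.
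Let $f$ be a polynomial embedding of the line over $\Q$, so that $P(f(t))=t$ for a polynomial $P$.
In suitable affine coordinates we have $f(0)=0$, $f'(0)=(1,0,0)$, and the linear part of $P$ is the first coordinate.
Then $M^{-1}f(Mt)$ and $M^{-1}P(Mv)$ have integer coefficients for a sufficiently divisible $M>0$,
and we get an embedding $\A^1\to\A^3$ over $\Z$.
This only pushes the singularities to infinity, and so it is of no help in $\p^3$.
\end{rmk}

We use two standard facts. By the {\em length} of a fiber of a finite morphism we mean
the dimension of its algebra of functions over the residue field. It may be computed over a geometric point.

\begin{lem}\label{sigma}
Let $f:X\to Y$ be a proper morphism of noetherian schemes with finite fibers.
The set $\Sigma(f)\subset Y$ of points whose fibers have length at least $2$ is closed.
It is empty if and only if $f$ is a closed embedding.
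\end{lem}
\begin{proof}
The morphism $f$ is finite. By Nakayama's lemma $\Sigma(f)$ is the support of the cokernel of $\cO_Y\to f_*\cO_X$.
\end{proof}

\begin{lem}\label{serre}
Let $X$ be projective over $\Z$, let $Z\subset X$ be a closed subscheme, and let $\cL,\mathcal M$ be line bundles
on $X$ with $\cL$ ample. For all sufficiently large $k$ every section of $\cL^k\otimes\mathcal M$ over $Z$ extends to $X$.
\end{lem}
\begin{proof}
Apply Serre's vanishing theorem \cite[III.5.3]{Ha} to the ideal of $Z$ twisted by $\mathcal M$.
\end{proof}

\section{Closed braids}
Let $(u_0:u_1:u_2:u_3)=(1:x:y:z)$ be the coordinates in $\p^3$, and let $\ell$ be the line $u_0=u_1=0$.
The map $x:\rp^3\setminus\R\ell\to\rp^1$ is a bundle with fiber $\R^2$.

\begin{defn}
A {\em closed braid} is a link disjoint from $\R\ell$ on which $x$ has no critical points.
Its {\em degrees} are the degrees of the coverings of $\rp^1$ by its components.
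\end{defn}

\begin{prop}[cf.\ \cite{Al}, \cite{GKM}]\label{alex}
Every link in $\rp^3$ is isotopic to a closed braid.
\end{prop}
\begin{proof}
Alexander's argument applies without change.
Take an oriented polygonal representative such that the lines spanned by its edges miss $\R\ell$.
Then $x$ is strictly monotone along each edge. Let $e$ be an edge along which it decreases.
Any point of $e$ can be joined to $\R\ell$ by a segment that has no other points on the link.
By compactness $e$ can be divided into pieces, each of which is the base of a thin triangle
that is pierced by $\R\ell$ and meets the link only along its base.
We choose the triangles in different planes, so that they meet only at the ends of their bases.
The map $x$ is monotone along the boundary of each triangle.
Hence, when we replace the base with the other two sides, $x$ increases along the new edges.
We repeat this for all decreasing edges and round the corners.
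\end{proof}

The configurations of $n$ numbered points in the $(y,z)$-plane with $z_1<\dots<z_n$ form
a contractible set, which we take as the base point for the pure braid group.
Given $u<v$, start from the trivial braid and move its strands, without changing $z$, so that
the projections of the strands $u$ and $v$ to the $(x,y)$-plane cross transversally
at a value of $x$ where all other strands have greater $y$. Now change this crossing.
The result is Artin's braid $A_{uv}$ or its inverse, depending on the sign of the crossing.
The braids $A_{uv}$ generate the pure braid group \cite{Ar}.

\begin{lem}\label{pure}
Let $L_0$ and $L$ be closed braids with the same degrees. Let $J\subset\R$ be a closed interval
over each point of which the strands of $L_0$ have distinct coordinates $z$.
Then $L$ is isotopic to a link obtained from $L_0$ by inserting over $J$ a product of braids $A_{uv}^{\pm1}$.
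\end{lem}
\begin{proof}
The coverings $L_0\to\rp^1$ and $L\to\rp^1$ are isomorphic, so we may view $L_0$ and $L$ as two fiberwise embeddings
of the same covering. The space of numbered configurations in the plane is connected.
Therefore, after a fiberwise isotopy, the two embeddings agree over the closure of the interval $\rp^1\setminus J$.
Over $J$ they differ by a pure braid.
\end{proof}

\section{Marked diagrams}\label{sdiag}
Let $C=C_1\sqcup\dots\sqcup C_5$ be the union of five copies of $\p^1$. We use the same coordinate $t$ on all of them,
put $s=1/t$, and denote the point $s=0$ of $C_j$ by $\infty_j$.
The restriction of a function $x$ to $C_j$ is denoted by $x_j$ and viewed as a function of $t$.

We consider maps $(1:x:y:z)$ with the following behavior at $t=\infty$, where all congruences are modulo $s^2$:
\begin{equation}\label{xinf}
x_1\equiv -s,\quad x_2\equiv 1-s,\quad x_3\equiv t+s,\quad x_4\equiv t,\quad x_5\equiv t+1,
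\end{equation}
\begin{equation}\label{yinf}
\begin{gathered}
s^2y_1\equiv1,\qquad s^2y_2\equiv1,\qquad s^2y_3/x_3\equiv s,\\
(y/x)(\infty_4)=0,\qquad (y/x)(\infty_5)=1,
\end{gathered}
\end{equation}
\begin{equation}\label{zinf}
s^2z_1\equiv s,\qquad s^2z_2\equiv 1+s,\qquad s^2z_3/x_3\equiv1.
\end{equation}
Thus $\infty_1,\infty_2,\infty_3$ go to the points $z/y=0,1,\infty$ of $\ell$, and the ratio $z/y$ is unramified there.
These conditions are dictated by the reduction modulo $2$, where five curves have to pass through all $15$ rational points,
including the three on $\ell$.

In this section all functions are real and $C^\infty$ away from their poles.
A congruence means that the difference is $s^2$ times a smooth function of $s$,
and $y/x$ is assumed to be smooth at $\infty_4$ and $\infty_5$.

\begin{defn}
A {\em marking} consists of the following data.
\begin{itemize}
\item A finite set $\Pi\subset\R C$ of {\em poles}.
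\item Numbers $0<\xi_1<\dots<\xi_m<1$ and signs $\varepsilon_1,\dots,\varepsilon_m$.
\item {\em Marked points} $a_k,b_k\in\R C$ with $t(a_k)<t(b_k)$, $k=1,\dots,m$.
\item A digit $\delta_j(c)\in\{0,1\}$ for each marked point $c$ and each $j$ with $c\notin\R C_j$.
\end{itemize}
The values of $t$ at the poles and marked points must be pairwise distinct and lie in $\R\setminus[0,1]$.
\end{defn}

\begin{defn}\label{diagram}
A {\em diagram} with this marking is a pair of functions $(x,y)$, smooth on
$\R C\setminus(\Pi\cup\{\infty_1,\dots,\infty_5\})$, that satisfies \eqref{xinf}, \eqref{yinf} and the following conditions.
\begin{itemize}
\item[(a)] The functions $1/x$ and $y/x$ are smooth near $\Pi$. At each point of $\Pi$ we have $1/x=0$, $(1/x)'<0$ and $y/x=t$.
\item[(b)] At $a_k$ and $b_k$ we have $x=\xi_k$, $x'>0$ and $y=0$, while
$$\varepsilon_k\Big(\frac{dy}{dx}(b_k)-\frac{dy}{dx}(a_k)\Big)>0.$$
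At all other points with $x=\xi_k$ we have $y>0$.
\item[(c)] For $c\in\{a_k,b_k\}$ with $c\notin\R C_j$ the number $x_j(t(c))-\xi_k$ is negative if $\delta_j(c)=0$ and positive if $\delta_j(c)=1$.
\item[(d)] If $i<j$, $t\in\R$ and $x_i(t)=x_j(t)$, then $y_i(t)<y_j(t)$.
\end{itemize}
\end{defn}

By (b) the curve $(x,y)$ has a transversal double point at $(\xi_k,0)$.
The function $|y|/\sqrt{1+x^2}$ tends to infinity at $\infty_1,\infty_2,\infty_3$ and is bounded away from these points,
at which $x$ takes distinct values.
Hence the set formed by these three points and the marked points has a neighborhood on which $x$ has no critical points
and which contains no preimages of multiple points of $(x,y)$ other than the marked points.
A {\em height} is a function $z$, smooth for finite $t$, that equals $t$ outside such a neighborhood,
equals $-t$ at the marked points, and satisfies \eqref{zinf}.

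\begin{lem}\label{isotopy}
For a diagram $(x,y)$ with a height $z$ the map $(1:x:y:z)$ extends to a smooth embedding $\R C\to\rp^3$.
Its isotopy type depends only on the marking.
\end{lem}
\begin{proof}
The affine part is immersed, since at each point either $x'\ne0$ or $z=t$ nearby.
The points $a_k$ and $b_k$ are separated by $z$. At any other two points with the same $(x,y)$ we have $z=t$,
and the values of $t$ are different by (d).
The poles and the points $\infty_4,\infty_5$ go to the distinct points $(0:1:t:0)$, $(0:1:0:1)$, $(0:1:1:1)$,
and $1/x$ is a local parameter at each of them.
The three remaining points go to distinct points of $\R\ell$, and $z/y$ is unramified there.

For a fixed diagram the heights form a convex set. In a compact family of diagrams the neighborhood above can be chosen uniformly,
so a path of diagrams gives an isotopy. It remains to join two diagrams by a path.
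The conditions on $x$ alone are convex, and for a fixed $x$ so are the conditions on $y$.
Thus it suffices to complete a segment $x^\lambda$, $0\le\lambda\le1$, to some path of diagrams $(x^\lambda,y^\lambda)$.

By \eqref{xinf}, (a), (b) and (c) the poles, the marked points and the points $\infty_j$ have a neighborhood $U$
with the following properties for all $\lambda$. The equality $x^\lambda=\xi_k$ holds in $U$ only at $a_k$ and $b_k$.
If $x_i^\lambda(t)=x_j^\lambda(t)$ with $i\neq j$ and $t\in\R$, then neither of the two points lies in $U$.
Put $y^\lambda=j$ on $\R C_j\setminus U$. Inside $U$ use fixed cutoff functions to pass from this constant to the following local models:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Pi$, $\infty_3$ & $a_k$, $\infty_4$ & $b_k$ & $\infty_1$, $\infty_2$ & $\infty_5$\\
\hline
$tx^\lambda$ & $0$ & $\varepsilon_k(x^\lambda-\xi_k)$ & $t^2$ & $x^\lambda$\\
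\hline
\end{tabular}
\end{center}
Then all conditions of Definition~\ref{diagram} hold.
\end{proof}

We call this isotopy type the {\em link of the marking}.
The next proposition shows that every five-component link arises in this way, with enough freedom in the position of the points.

\begin{prop}\label{universal}
Let $L$ be a closed braid with five components of degrees $n_1,\dots,n_5$.
Let $\Pi$ have $n_j$ points on $\R C_j$ for $j=1,2$ and $n_j-1$ points for $j=3,4,5$, with distinct values of $t$ in $\R\setminus[0,1]$.
Then there exist
\begin{itemize}
\item a closed interval $J\subset(0,1)$,
\item closed arcs $I_1,\dots,I_n\subset\R C$ such that $t(I_1)<\dots<t(I_n)$ are disjoint intervals in $\R$ missing $[0,1]$ and $t(\Pi)$,
\item digits $\delta_j(I_u)$ for $I_u\not\subset\R C_j$, and triples $(u_k,v_k,\varepsilon_k)$ with $u_k<v_k$, $k=1,\dots,m$,
\end{itemize}
with the following property. Take any $\xi_1<\dots<\xi_m$ in the interior of $J$ and any interior points
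$a_k\in I_{u_k}$, $b_k\in I_{v_k}$ such that on each arc $t$ strictly increases with $k$.
Give each marked point the digits of its arc. Then the link of the resulting marking is $L$.
\end{prop}
\begin{proof}
Choose $x$ with $x'>0$ that satisfies \eqref{xinf} and has simple poles at $\Pi$.
It defines a covering $\R C\to\rp^1$ of degrees $n_1,\dots,n_5$.
We may choose it so that the values of $t$ on $x^{-1}(\frac12)$ are distinct and miss $[0,1]\cup t(\Pi)$.
Let $J$ be a short interval around $\frac12$, and let $I_u$ be the components of $x^{-1}(J)$.
If $I_u\not\subset\R C_j$ then on $t(I_u)$ the function $x_j$ is finite and misses $J$.
We put $\delta_j(I_u)=0$ if it stays to the left of $J$ and $\delta_j(I_u)=1$ otherwise.

Consider first the marking with no marked points. Complete $x$ to a diagram as in the proof of Lemma~\ref{isotopy},
with $y=j$ on the arcs $I_u\subset\R C_j$.
The resulting link meets $\R\ell$ only at $\infty_1,\infty_2,\infty_3$.
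Near each of these points it has the form $(s^2X_0:s^2X_1:*:*)$ with $(X_0:X_1)=(1:x)$.
Adding a small bump function to the factor $s^2$, we push it off $\R\ell$ without changing $x$ and get a closed braid $L_0$.
By Lemma~\ref{pure} the link $L$ is obtained from $L_0$ by inserting over $J$ a word
$A_{u_1v_1}^{\pm1}\cdots A_{u_mv_m}^{\pm1}$.

Now take $\xi_k,a_k,b_k$ as in the statement. By the condition on their order we can change $x$ inside the arcs $I_u$,
keeping $x'>0$, so that $x(a_k)=x(b_k)=\xi_k$. Complete it to a diagram as before, changing $y$ and $z$ only near the marked points.
The link is unchanged outside the slab $x\in J$.
Inside the slab the choice $z=t$ would give the trivial braid.
Setting $z=-t$ at $a_k$ and $b_k$ changes the crossing at $(\xi_k,0)$, while all other strands have $y\ge1$ for $x=\xi_k$.
This inserts $A_{u_kv_k}^{\pm1}$, with an exponent that is determined by $\varepsilon_k$ and changes with it.
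We choose the signs $\varepsilon_k$ so as to get the required word.
\end{proof}

\section{Disjoint divisors on the arithmetic line}
For a monic polynomial $f\in\Z[t]$ let $V(f)\subset\A^1$ be its scheme of zeros. We call such schemes {\em monic divisors}.
They are exactly the effective divisors on $\p^1$ disjoint from $t=\infty$.
In particular, an open and closed part of a monic divisor is a monic divisor.
The divisors $V(f)$ and $V(g)$ are disjoint if and only if $(f,g)=\Z[t]$, and then the Chinese remainder theorem applies to $f$ and $g$.
We say that $V(f)$ is {\em simple} if $f$ has exactly one real root and this root is simple. Note that $f'>0$ at this root.

\begin{lem}\label{step}
Let $V(f)$ and $V(g)$ be disjoint monic divisors and let $0<\xi<1$.
Let $I\subset\R$ be an open interval that lies to the right of all real roots of $f$ and to the left of all real roots of $g$.
Then there is a monic $p\in\Z[t]$ with $p\equiv0\bmod f$ and $p\equiv1\bmod g$
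such that the equation $p(t)=\xi$ has exactly one real solution, this solution lies in $I$, and $p'>0$ there.
\end{lem}
\begin{proof}
Take $p_0\in\Z[t]$ satisfying the two congruences, a fraction $c=c_1/c_2\in I$ with $c_2>0$, and an odd $e>\max(1,\deg p_0)$. Put
$$p=p_0+(fg)^2\big(t^e+M(c_2t-c_1)\big)$$
for a large integer $M$.
Choose $[c',c'']\subset I$ with $c'<c<c''$ on which $(fg)^2(c_2t-c_1)$ has positive derivative.
For large $M$ we have $p'>0$ on $[c',c'']$, and $t^e+M(c_2t-c_1)>0$ for $t\ge c''$.

We claim that $p>\xi$ for $t\ge c''$. Near the real roots of $g$ we have $p\ge p_0>\xi$.
Near $+\infty$ we have $p\ge p_0+(fg)^2t^e>\xi$. These neighborhoods do not depend on $M$.
On the remaining compact set $fg$ does not vanish, so $p>\xi$ there for large $M$.
In the same way $p<\xi$ for $t\le c'$.
\end{proof}

\begin{coro}\label{newdiv}
Suppose that we are given finitely many pairwise disjoint monic divisors, each of which has all its real points
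on one side of an open interval $I$.
\begin{itemize}
\item[(a)] Let $V(q)$ be a simple divisor with the real point in $(0,1)$ and with $q(0),q(1)\in\{\pm1\}$.
Then there is a monic $p$ such that $V(q\circ p)$ is simple and disjoint from the given divisors,
its real point lies in $I$, and $p'>0$ at this point.
\item[(b)] There is a simple divisor disjoint from the given ones whose real point lies in $I$.
\end{itemize}
\end{coro}
\begin{proof}
Let $V(g)$ be the union of those given divisors that have real points to the right of $I$, and let $V(f)$ be the union of the others.
Apply Lemma~\ref{step} with $\xi$ the real root of $q$. Then $q\circ p\equiv q(0)\bmod f$ and $q\circ p\equiv q(1)\bmod g$,
which gives (a). For (b) take $q(x)=x^3+x-1$.
\end{proof}

\section{Links with up to five components}
\begin{thm}\label{main}
A link in $\rp^3$ is isotopic to the real locus of a curve with good reduction if and only if it has at most five components.
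Moreover, a link with $l\le5$ components is realized by a closed embedding of $l$ disjoint copies of $\p^1$ into $\p^3$ over $\Z$.
\end{thm}

\begin{coro}
Every knot in $\rp^3$, and in particular every classical knot, is isotopic to one parameterized by four binary forms
of the same degree with integer coefficients that define an embedding $\p^1\to\p^3$ over every field.
\end{coro}

Necessity is Proposition~\ref{five}. For the converse we may assume that the link $L$ has exactly five components,
since extra components can be added to the link and later deleted from the curve.
By Proposition~\ref{alex} we may also assume that $L$ is a closed braid.
We construct the coordinates $x$, $y$, $z$ of an embedding $C\to\p^3$ one after another.

\subsection{The first coordinate}
Put
$$\nu_1=0,\quad\nu_2=1,\quad\nu_3=t^2+2,\quad\nu_4=t^2+3,\quad\nu_5=t^4+t^2+4.$$
For $i<j$ the polynomial $\nu_j-\nu_i$ is monic and positive on $\R$, and it equals $1$ for $(i,j)=(1,2),(3,4)$. Let
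$$\tau=t(t-1)\prod_{i<j}(\nu_j-\nu_i),\qquad T=V(\tau^2).$$
The real points of $T$ are $0$ and $1$. On the $x$-line consider $R=V(x^2-x+1)$.
It has no real points and is disjoint from $x=0,1,\infty$.

We make three successive choices with the help of Corollary~\ref{newdiv}.
\begin{itemize}
\item We choose simple divisors $P_c=V(f_c)$ on the $t$-line, disjoint from $T$ and from each other, with real points in $(1,\infty)$.
We distribute these real points among the components of $\R C$ so that they form a set $\Pi$ as in Proposition~\ref{universal};
the index $c$ runs over $\Pi$. That proposition gives $J$, the arcs $I_u$, the digits and the triples $(u_k,v_k,\varepsilon_k)$.
\item We choose simple divisors $Q_k=V(q_k)$, $k=1,\dots,m$, on the $x$-line, disjoint from $x=0$, $x=1$, $R$ and from each other,
with real points $\xi_1<\dots<\xi_m$ in the interior of $J$.
\item For $k=1,\dots,m$ in turn we choose two simple divisors $A_c=V(q_k\circ p_c)$, $c\in\{a_k,b_k\}$, on the $t$-line,
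each disjoint from all divisors chosen there before. We place their real points so that they define
$a_k\in I_{u_k}$ and $b_k\in I_{v_k}$ as in Proposition~\ref{universal}. We have $p_c'>0$ at these points.
\end{itemize}
We obtain a marking whose link is $L$.
We say that $P_c$ and $A_c$ {\em belong} to the component of $C$ containing $c$, and that $T$ belongs to $C_5$.
On the $x$-line put
$$W=\{\infty\}\sqcup R\sqcup Q_1\sqcup\dots\sqcup Q_m.$$
This divisor is disjoint from $x=0$ and $x=1$.

\begin{prop}\label{propx}
There is a finite morphism $x:C\to\p^1$ over $\Z$ with the following properties.
\begin{itemize}
\item[(i)] The congruences \eqref{xinf} hold modulo $s^2\Z[[s]]$.
\item[(ii)] On each of the divisors $T,P_c,A_c$ that does not belong to $C_j$ the function $x_j$ is constant.
It equals $0$ on $P_c$ and $\delta_j(c)$ on $A_c$. On $T$ it equals $0$ for $j=1,2$ and $1$ for $j=3,4$.
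\item[(iii)] Along the divisors that belong to $C_j$ we have, respectively,
$$\tau^2x_j\equiv1\bmod\tau^2,\qquad f_cx_j\equiv-1\bmod f_c,\qquad x_j\equiv p_c\bmod (q_k\circ p_c)^2.$$
The function $x_j$ has no real poles at finite $t$ except those given by these formulas.
\item[(iv)] The schemes $F_j=x_j^{-1}(W)\setminus\{t=\infty\}$ are monic divisors, pairwise disjoint on the $t$-line.
\end{itemize}
\end{prop}
\begin{proof}
The last congruence in (iii) gives
\begin{equation}\label{open}
q_k(x_j)\equiv q_k\circ p_c\bmod (q_k\circ p_c)^2,
\end{equation}
so that $A_c$ is an open and closed subscheme of $x_j^{-1}(Q_k)$.
Similarly, $P_c$ is open and closed in $x_j^{-1}(\infty)$.

Suppose that $x_i$ is constructed for all $i<j$.
Let $F_i'$ be the complement in $F_i$ of the divisors that belong to $C_i$.
By (ii) and (iv) the monic divisors $T$, $P_c$, $A_c$ and $F_i'$, $i<j$, are pairwise disjoint.
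Let $h$ be the product of their equations and put $g=1+h^2$. The divisor $V(g)$ is disjoint from all of them and has no real points.
Let $d$ be the product of the $f_c$ with $c\in\Pi\cap\R C_j$, multiplied by $\tau^2$ if $j=5$.

We look for $x_j$ in the form $f/(dg^M)$ with $f\in\Z[t]$.
We impose (ii), the congruences of (iii), the condition $x_j=0$ on every $F_i'$, and $f\equiv1\bmod g$.
By the Chinese remainder theorem these conditions amount to fixing the residue of $f$ modulo a monic polynomial $H$
that does not depend on $M$.
Let $e_j$ be the Laurent polynomial prescribed for $x_j$ in \eqref{xinf}.
We take for $f$ the polynomial part of $e_jdg^M$, corrected by a polynomial of degree less than $\deg H$ so as to get the required residue.
For large $M$ this gives (i).

By construction $(f,dg^M)=\Z[t]$. For $j=1,2$ we have $\deg f\le\deg(dg^M)$ and the denominator is monic.
For $j=3,4,5$ the numerator is monic and its degree is greater by one.
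Thus $x_j$ is a morphism over $\Z$ of positive degree, and hence finite. Its real poles at finite $t$ are the real roots of $d$.
For $j=1,2$ the section $\infty_j$ is disjoint from $x_j^{-1}(W)$.
For $j=3,4,5$ it is open and closed in $x_j^{-1}(W)$, since $1/x_j$ is $s$ times a unit along it.
Therefore $F_j$ is a monic divisor. It is disjoint from $F_i$ for $i<j$, because $x_j$ takes only the values $0$ and $1$ on $F_i$.
\end{proof}

For $i<j$ let $N_{ij}\subset\A^1$ be the reduced locus where $x_i=x_j$.

\begin{lem}\label{Nij}
The set $N_{ij}$ is closed in $\p^1$ and disjoint from $F_i$ and $F_j$. The polynomial $\nu_j-\nu_i$ has no zeros on it.
\end{lem}
\begin{proof}
The locus $x_i=x_j$ in $\p^1$ is closed. If $i\le2$ it misses $t=\infty$ by \eqref{xinf}.
If $i\ge3$ then along $t=\infty$ the difference $1/x_i-1/x_j$ is $s^2$ or $s^3$ times a unit, so $t=\infty$ is open in this locus.
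In both cases $N_{ij}$ is closed.
A point of $N_{ij}$ lying in one of $F_i$, $F_j$ would lie in both, contrary to (iv).
Finally, if $\nu_j-\nu_i\ne1$ then its zeros lie in $T$, where $x_i$ and $x_j$ take two different values among $0,1,\infty$.
\end{proof}

Let $N\subset C$ be the union of the copies of all $N_{ij}$ in $C_i$ and $C_j$. It is closed and disjoint from $x^{-1}(W)$ and from $t=\infty$.

\subsection{The plane projection and its marked nodes}
The bundle $\cL=x^*\cO(1)$ is ample. Let $X_0,X_1$ be its sections with $x=X_1/X_0$, and put $r=X_0^2-X_0X_1+X_1^2$.
Consider the disjoint divisors
$$D=2(\infty_1+\infty_2+\infty_3),\qquad E=x^{-1}(R)=\{r=0\},$$
and let $w$ be the canonical section of $\cO(D)$.
By Proposition~\ref{propx}(iv) the function $t$ embeds $E$, and also $2E$, into $\A^1$.
The image is disjoint from $t=0$ and $t=1$, because $x$ takes only the values $0,1,\infty$ on $T$.

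A section $\eta$ of $\cL^{2\alpha+1}(D)$ defines the rational function
$$y=\frac{\eta}{w\,r^\alpha X_0}.$$
By Lemma~\ref{serre}, for large $\alpha$ we can choose $\eta$ so that the following conditions hold.
They are imposed on pairwise disjoint closed subschemes of $C$. Each $A_c$ is now viewed in the component to which it belongs.
\begin{itemize}
\item[(Y1)] On $N\cap C_j$ we have $y=\nu_j$.
\item[(Y2)] Along $A_{a_k}$ and $A_{b_k}$ we have $y\equiv\varepsilon_k\,t\,q_k(x)\bmod q_k(x)^2$.
On the rest of $x^{-1}(Q_k)$ we have $y=1$.
\item[(Y3)] On the part of $x^{-1}(\infty)$ where $t$ is finite we have $y/x=t$.
\item[(Y4)] On $D$, $\infty_4$ and $\infty_5$ the conditions \eqref{yinf} hold.
\item[(Y5)] On $E$ we have $\eta=t\,wX_0^{2\alpha+1}$.
\end{itemize}
Here (Y2) makes sense by \eqref{open}.

Let $S\to\p^1$ be the ruled surface over $\Z$ obtained by adding a section at infinity to the total space of $\cO(2\alpha+1)$.
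The pair $(x,\eta/w)$ defines a map $\rho:C\to S$. It is a morphism, since $w/\eta$ is regular along $D$ by \eqref{yinf},
and it is finite because $x$ is finite.
Away from the section at infinity and from the fibers over $R$ and $\infty$, the functions $x,y$ are coordinates on $S$. Put
$$\Sigma=\Sigma(\rho),\qquad \Sigma_k=\{q_k(x)=0,\ y=0\}\subset S.$$

\begin{prop}\label{isolated}
The set $\rho^{-1}(\Sigma)$ is disjoint from $D$ and $E$. For each $k$ the set $\Sigma\cap\Sigma_k$ is open and closed in $\Sigma$.
\end{prop}
\begin{proof}
Only $\infty_1,\infty_2,\infty_3$ are mapped to the section at infinity.
The map $x$ is \'etale along them and sends them isomorphically to the disjoint sections $0,1,\infty$.
Over $R$ the map $\rho$ is given by $(x,t)$ according to (Y5), and $t$ embeds $E$. This proves the first statement.

Let $U\subset S$ be the complement of the section at infinity, of the fibers over $R$ and $\infty$,
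and of the closed set $\{q_k(x)=0,\ y=1\}$. It contains the closed set $\Sigma_k$.
By (Y2) the divisor of $q_k(x)$ on $\rho^{-1}(U)$ is $A_{a_k}\sqcup A_{b_k}$, and it is mapped to $\Sigma_k$.
The function $\tilde y=y/q_k(x)$ is regular on $\rho^{-1}(U)$ and equals $\varepsilon_kt$ on this divisor.
Consider the finite morphism
$$\tilde\rho=(\rho,\tilde y):\rho^{-1}(U)\to U\times\A^1,$$
and let $Z\subset U$ be the projection of $\Sigma(\tilde\rho)$.
It is closed, being the image under $\rho$ of the closed set $\tilde\rho^{-1}(\Sigma(\tilde\rho))$.

The divisors $A_{a_k}$ and $A_{b_k}$ are disjoint on the $t$-line, so $t$ embeds their union. Hence $Z$ is disjoint from $\Sigma_k$.
Where $q_k(x)\neq0$ the function $\tilde y$ is pulled back from $U$, so that $\rho$ and $\tilde\rho$ have the same fibers.
Thus $(\Sigma\cap U)\setminus\Sigma_k\subset Z$,
and $U\setminus Z$ is a neighborhood of $\Sigma_k$ that contains no other points of $\Sigma$.
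\end{proof}

\subsection{Lifting to the 3-space}
Let $\Sigma_-=\Sigma\cap\bigcup_k\Sigma_k$ and $\Sigma_+=\Sigma\setminus\Sigma_-$.
By Proposition~\ref{isolated} both sets are closed. We give them the reduced structure.
The subschemes $\rho^{-1}(\Sigma_+)$, $\rho^{-1}(\Sigma_-)$, $D$ and $2E$ are pairwise disjoint.
Note that $tX_0$ is a regular section of $\cL$ outside $D$, since $X_0$ vanishes at $\infty_4$ and $\infty_5$.
By Lemma~\ref{serre}, for some $\beta\ge\alpha+2$ there is a section $\zeta$ of $\cL^{2\beta+1}(D)$ with the following properties, where
$$z=\frac{\zeta}{w\,r^\beta X_0}.$$
\begin{itemize}
\item[(Z1)] On $\rho^{-1}(\Sigma_\pm)$ we have $zX_0=\pm tX_0$.
\item[(Z2)] On $D$ the conditions \eqref{zinf} hold.
\item[(Z3)] On $2E$ we have $\zeta=t\,wX_0^{2\beta+1}$.
\end{itemize}
Define
\begin{equation}\label{Phi}
\Phi=\big(\,wr^\beta X_0\ :\ wr^\beta X_1\ :\ r^{\beta-\alpha}\eta+wX_0^{2\beta+1}\ :\ \zeta\,\big).
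\end{equation}
In affine terms $\Phi=(1:x:y+(x^2-x+1)^{-\beta}:z)$.

\begin{prop}\label{embedding}
The map $\Phi:C\to\p^3$ is a closed embedding over $\Z$.
\end{prop}
\begin{proof}
The first two coordinates in \eqref{Phi} vanish simultaneously only on $D\cup E$.
On $2E$ the last two coordinates are $(1:t)$ up to a unit.
On the three parts of $D$ they are $(1:s)$, $(1:1+s)$ and $(s:1)$ up to a unit.
Thus $\Phi$ is a morphism. By Lemma~\ref{sigma} it suffices to check that its fiber $G$ over any geometric point $p$
has length at most one.

Suppose that $p\in\ell$. We have seen that $t$ embeds $2E$ and that the image misses $0,1,\infty$.
Therefore $\Phi$ embeds $D\sqcup2E$ into $\ell$.
In each geometric fiber of $C\to\operatorname{Spec}\Z$ the scheme $D\sqcup2E$ contains the first infinitesimal neighborhood of each of its points.
Hence $G$ has at most one point and no non-zero tangent vectors.

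Suppose that $p\notin\ell$. Then $G$ is disjoint from $D\cup E$.
Outside $D\cup E$ the map $\rho$ is recovered from the first three coordinates of $\Phi$,
so $G$ lies in the fiber of $\rho$ over a geometric point $p'$ of $S$.
If $p'\notin\Sigma$ we are done.
Otherwise (Z1) holds on the whole of $\rho^{-1}(p')$ with one and the same sign. There are two cases.
\begin{itemize}
\item The value $x(p')$ is finite. Then $t$ is finite and constant on $G$, so $G$ has at most one reduced point on each $C_j$.
Two such points on $C_i$ and $C_j$ would have the same $t$ and $x$, and thus would lie in $N$.
By (Y1) and Lemma~\ref{Nij} the values of $y$ at these points would be different.
\item The value $x(p')$ is infinite. Then $(y/x,\,t/x)$ is constant on $G$.
On the part of $x^{-1}(\infty)$ where $t$ is finite this pair is $(t,0)$ by (Y3), and $t$ embeds this part by Proposition~\ref{propx}(iv).
The rest of $x^{-1}(\infty)\setminus D$ consists of the reduced sections $\infty_4$ and $\infty_5$, where the pair is $(0,1)$ and $(1,1)$.
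\end{itemize}
In both cases the length of $G$ is at most one.
\end{proof}

\subsection{The real locus}
\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{embedding} the curve $K=\Phi(C)$ has good reduction. It remains to show that $\R K$ is isotopic to $L$.

Multiply the term $wX_0^{2\beta+1}$ in \eqref{Phi} by $\lambda\in[0,1]$.
The divisor $E$ has no real points. Outside $D$ this change is a translation in each fiber of $x$,
and on $D$ it has no effect. So we get an isotopy from $\Phi|_{\R C}$ to the embedding $(1:x:y:z)$.

The pair $(x,y)$ satisfies Definition~\ref{diagram} for our marking, except that $x$ has two additional double poles
at the points $t=0$ and $t=1$ of $\R C_5$.
Indeed, (a) follows from Proposition~\ref{propx}(iii) and (Y3).
Condition (b) follows from Proposition~\ref{propx}(iii) and (Y2), because $a_k$ and $b_k$ are the only real points of $A_{a_k}$ and $A_{b_k}$,
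and $dy/dx=\varepsilon_k\,t\,q_k'(\xi_k)$ there with $q_k'(\xi_k)>0$.
Condition (c) follows from Proposition~\ref{propx}(ii), and (d) follows from (Y1) since $\nu_i<\nu_j$ on $\R$.
The function $y/x$ is regular at the two additional poles, so the definition of a height applies to $(x,y)$. Let $\bar z$ be a height.

Any point of $\R S$ over which $\rho|_{\R C}$ fails to be injective or immersive lies in $\Sigma$.
The real points of $\Sigma_-$ are the points $(\xi_k,0)$, and at their preimages $a_k,b_k$ we have $z=-t=\bar z$.
Near the preimages of any other such point we have $\bar z=t$.
There, by (Z1), the sections $zX_0$ and $\bar zX_0$ have the same values, and the same derivatives wherever $d\rho=0$.
Both $z$ and $\bar z$ satisfy \eqref{zinf}. Hence the linear homotopy from $z$ to $\bar z$ is an isotopy.

Near the two additional poles the link is now $(1/x:1:y/x:t/x)$, and $1/x\ge0$ since $\tau^2x\equiv1\bmod\tau^2$.
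Add a small positive bump function to $1/x$ near each of them, keeping $y/x$ and $\bar z=t$.
This is a $C^\infty$-small perturbation of the embedding, and it removes the two poles.
On the support of the perturbation $x_5$ is large while $x_1,\dots,x_4$ are close to $0$ or $1$, so conditions (a)--(d) are not affected.
We arrive at a diagram with a height for our marking.
By Lemma~\ref{isotopy} and Proposition~\ref{universal} its link is $L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} Abrashkin, V. A.,
{\em Galois modules of group schemes of period $p$ over the ring of Witt vectors},
Math. USSR-Izv., {\bf 31} (1988), 1--46.

\bibitem{AK} Agostini, D. and Kummer, M.,
{\em Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves},
arXiv:2307.07543.

\bibitem{Al} Alexander, J. W.,
{\em A lemma on systems of knotted curves},
Proc. Nat. Acad. Sci. USA, {\bf 9} (1923), 93--95.

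\bibitem{Ar} Artin, E.,
{\em Theory of braids},
Ann. of Math., {\bf 48} (1947), 101--126.

\bibitem{Fo} Fontaine, J.-M.,
{\em Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$},
Invent. Math., {\bf 81} (1985), 515--538.

\bibitem{GS} Ghiloni, R. and Savi, E.,
{\em The Nash--Tognoli theorem over the rationals and its version for isolated singularities},
arXiv:2302.04142.

\bibitem{GKM} Gupta, A., Kauffman, L. H. and Mishra, R.,
{\em Projective braids in $\R P^3$},
arXiv:2609.29058.

\bibitem{Ha} Hartshorne, R.,
{\em Algebraic geometry},
Graduate Texts in Mathematics, {\bf 52}, Springer, 1977.

\bibitem{MS} Mostovoy, J. and Stanford, T.,
{\em On a map from pure braids to knots},
J. Knot Theory Ramifications, {\bf 12} (2003), 417--425.

\bibitem{Nash} Nash, J.,
{\em Real algebraic manifolds},
Ann. of Math., {\bf 56} (1952), 405--421.

\bibitem{Ru} Rumely, R.,
{\em Arithmetic over the ring of all algebraic integers},
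J. Reine Angew. Math., {\bf 368} (1986), 127--133.

\bibitem{Sh} Shastri, A. R.,
{\em Polynomial representations of knots},
T\^ohoku Math. J., {\bf 44} (1992), 11--17.

\bibitem{Tog} Tognoli, A.,
{\em Su una congettura di Nash},
Ann. Scuola Norm. Sup. Pisa, {\bf 27} (1973), 167--185.

\bibitem{WW} Wendt, M. and Wittich, T.,
{\em Algebraic knots and their universal $K_2^{MW}$-coverings},
arXiv:2607.17716.
\end{thebibliography}
\end{document}
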